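\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\renewcommand{\epsilon}{\varepsilon}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\overline{\operatorname{conv}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Proper actions of group extensions on CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be a countable group acting metrically properly on a complete CAT(0) space. We prove that every group $G \rhd N$ has such an action, provided that $G/N$ is a countable group with the Haagerup property or a finitely generated linear group. We also prove that having such an action is preserved by wreath products, and that every extension of two groups which embed coarsely into Hilbert space embeds coarsely into a CAT(0) space. It follows that there is a finitely generated group which acts metrically properly on a complete CAT(0) space and does not embed coarsely into Hilbert space.
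\end{abstract}

\section{Introduction}

A \emph{Hadamard space} is a complete CAT(0) space; no local compactness is assumed. Abstract groups in this paper are countable, and actions are by isometries. An action of $G$ on $X$ is \emph{proper} if $d(x,gx) \to \infty$ as $g$ leaves the finite subsets of $G$. A map $\phi : G \to X$ is a \emph{coarse embedding} if
\[
 \sup_{g} d(\phi(g),\phi(gs)) < \infty \ \text{ for each } s \in G,
 \qquad
 \inf_{g} d(\phi(g),\phi(gs)) \to \infty \ \text{ as } s \to \infty .
\]
Orbit maps of proper actions are coarse embeddings. A group acting properly on a Hilbert space is said to have the \emph{Haagerup property}. If $H$ acts on a countable set $I$, the permutational wreath product $A \wr_I H$ is $A^{(I)} \rtimes H$, where $A^{(I)}$ is the group of finitely supported functions $I \to A$. The case $I = H$ is the usual wreath product $A \wr H$.

For Hilbert space, the behavior of these properties under an extension $1 \to N \to G \to Q \to 1$ has been studied at length. The Haagerup property passes from $N$ to $G$ if $Q$ is amenable \cite{CCJJV}, but $\Z^2 \rtimes \mathrm{SL}_2(\Z)$ shows that the Haagerup property of $Q$ is not enough. Cornulier, Stalder and Valette \cite{CSV} proved that wreath products preserve the Haagerup property. Their conjecture that permutational wreath products do so as well was disproved by Chifan and Ioana \cite{CI}. Coarse embeddability into Hilbert space passes from $N$ to $G$ if $Q$ is exact \cite{DG}, and Arzhantseva and Tessera \cite{AT} showed that it can fail to pass even if $N$ and $Q$ both have the Haagerup property.

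Hadamard spaces are the natural nonlinear counterpart of Hilbert space, and proper actions on suitable infinite dimensional ones imply the rational Novikov conjecture \cite{GWY}. They can contain expanders \cite{Ko}, although not every metric space embeds coarsely into one \cite{EMN}. This suggests three questions, which to our knowledge have been open. Do wreath products preserve the existence of a proper action on a Hadamard space? Do extensions of groups with the Haagerup property always have such an action? Must a finitely generated group with such an action embed coarsely into Hilbert space? We show that the answers are yes, yes and no.

\begin{thm}\label{thm:ext}
Let $1 \to N \to G \to Q \to 1$ be exact, and suppose that $N$ acts properly on a Hadamard space. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $Q$ has the Haagerup property;
\item[(b)] $Q$ is finitely generated and linear over a field;
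\item[(c)] $Q$ acts properly on a Hadamard manifold with sectional curvature bounded below, or on a CAT(0) piecewise Euclidean complex with finitely many shapes.
\end{enumerate}
Then $G$ acts properly on a Hadamard space.
\end{thm}

By induction, the conclusion holds for every group having a finite subnormal series whose factors satisfy (a), (b) or (c). This covers poly-free groups, fundamental groups of iterated surface bundles, and central extensions of arithmetic lattices. Arzhantseva and Tessera \cite{AT} constructed a finitely generated group which does not embed coarsely into Hilbert space, and which has an abelian normal subgroup whose quotient has the Haagerup property. Applying Theorem~\ref{thm:ext} to it gives the following.

\begin{cor}
There is a finitely generated group which acts properly on a Hadamard space and does not embed coarsely into Hilbert space.
\end{cor}

To prove Theorem~\ref{thm:ext} we start from a proper $N$-space $Y$ and the coinduced action of $G$ on $\prod_{q \in Q} Y$. The arguments for Hilbert space localize this product with a partition of unity on $Q$, whose variation must be small when summed over all coordinates. That is where amenability or exactness is needed. We localize with warping functions instead. Each of these must be convex and Lipschitz, but there is no condition on their sum. A product with several convex warping functions usually has some positive curvature, and we remove it by adding one real coordinate common to all of them.

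For ordinary wreath products, no extra hypothesis on the quotient is needed. If $G$ is finitely generated, let $\alpha^\#(G)$ be the supremum of those $\alpha \in [0,1]$ for which some action on a Hadamard space satisfies $d(x,gx) \gtrsim |g|^\alpha$ for $g \neq e$. Here $\gtrsim$ and $\lesssim$ allow a positive multiplicative constant.

\begin{thm}\label{thm:wr}
If $A$ and $H$ act properly on Hadamard spaces, then so does $A \wr H$. When $A$ and $H$ are finitely generated,
\[
 \alpha^\#(A \wr H) \geq \min\left\{ \alpha^\#(A), \frac{\alpha^\#(H)}{1+2\alpha^\#(H)} \right\}.
\]
If $H$ satisfies (a), (b) or (c), then every permutational wreath product $A \wr_I H$ acts properly on a Hadamard space.
\end{thm}

Our space for $A \wr H$ remembers the lamps outside a ball around the lamplighter and forgets those inside. It is a nonlinear analogue of the lifted walls of \cite{CSV}, which remember the lamps outside a half-space. The compression estimate balances the number of lamps against the distance to the farthest one, as in Li's bound for $L_1$ \cite{Li}.

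The construction also has a version without equivariance.

\begin{thm}\label{thm:coarse}
Let $1 \to N \to G \to Q \to 1$ be exact. If $N$ embeds coarsely into a Hadamard space and $Q$ embeds coarsely into Hilbert space, then $G$ embeds coarsely into a Hadamard space.
\end{thm}

\begin{rmk}
Our spaces are in general infinite dimensional, and the actions have parabolic elements. Parabolics cannot be avoided, since the Heisenberg group has no proper semisimple action \cite[Chapter II.7]{BH}. We do not prove Theorem~\ref{thm:ext} for every $Q$ acting properly on a Hadamard space. The proof needs a proper action of $Q$ with an \emph{escaping} orbit, as defined in Section~\ref{sec:ext}. We show there that the groups with such an action form a class closed under extensions. We do not know whether every group acting properly on a Hadamard space belongs to it.
\end{rmk}

\section{Warped products}

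We use \cite{BH} for the basic facts on CAT(0) spaces. In particular, the nearest point projection of a Hadamard space onto a nonempty closed convex subset is $1$-Lipschitz. The \emph{$\ell_2$-sum} of pointed Hadamard spaces $(X_k,x_k)$ consists of the sequences $(x_k')$ with $\sum d(x_k,x_k')^2 < \infty$, and is a Hadamard space. We write $\lambda X$ for $X$ with its metric multiplied by $\lambda$, and $|\dot x|$ for the metric speed of a Lipschitz curve $x$.

Call a pseudometric space \emph{pre-Hadamard} if the completion of its metric quotient is a Hadamard space. By \cite[Theorem II.3.9]{BH}, this holds exactly when it has approximate midpoints and the distances in each quadruple are limits of the distances in quadruples of CAT(0) spaces. So a directed union of pre-Hadamard subspaces is pre-Hadamard.

The warped product $B \times_f Y$ is the set $B \times Y$ with the length metric given by $\int (|\dot b|^2 + f(b)^2 |\dot y|^2)^{1/2}$. We need the following extension of a theorem of Bishop and O'Neill \cite{BO}.

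\begin{thm}[Alexander--Bishop \cite{AB}]\label{thm:AB}
If $B$ and $Y$ are Hadamard spaces and $f : B \to (0,\infty)$ is convex and locally Lipschitz, then $B \times_f Y$ is a Hadamard space.
\end{thm}

Near $(b,y)$, the warped metric agrees with that of $B \times f(b)Y$ up to a factor $1+o(1)$. Hence the integrand above is almost everywhere the metric speed of the curve, and the length formula can be iterated.

Now fix a Hadamard space $X$ and put $B = X \times \R$. For a convex $1$-Lipschitz function $u : X \to \R$, set
\[
 \hat u(x,s) = u(x) + s, \qquad K_u = \{ b \in B : \hat u(b) \leq 0 \}, \qquad E_u = \{ (b,t) \in B \times \R : \hat u(b) \leq t \}.
\]
The sets $K_u$ and $E_u$ are nonempty, closed and convex. The coordinate $s$ is there to make the next lemma true.

\begin{lem}\label{lem:proj}
The nearest point projections $B \to K_u$ and $B \times \R \to E_u$ do not increase $w(x)+s$, for any $1$-Lipschitz function $w : X \to \R$.
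\end{lem}

\begin{proof}
Suppose that the projection changes the coordinates $(x,s)$ into $(x',s')$. Put $\delta = d(x,x')$ and $\sigma = s-s'$. It suffices to show that $\delta \leq \sigma$. Lowering $s'$ keeps a point in the target set, so $\sigma \geq 0$. If $\delta > \sigma$, move $x'$ a small distance $\epsilon$ towards $x$ and lower $s'$ by $\epsilon$. The new point is still in the target set because $u$ is $1$-Lipschitz. It is closer to the original point because $(\delta-\epsilon)^2 + (\sigma+\epsilon)^2 < \delta^2+\sigma^2$. This is a contradiction.
\end{proof}

Let $(u_i)_{i \in I}$ be a countable family of convex $1$-Lipschitz functions on $X$, let $(Y_i)_{i \in I}$ be Hadamard spaces, and let $\mathcal{Y} = \prod_{i} Y_i$ be their product as a set. For a curve $\gamma = (b,(y_i))$ in $B \times \mathcal{Y}$ with Lipschitz coordinates, define
\begin{equation}\label{eq:length}
 L(\gamma) = \int \Big( |\dot b|^2 + \sum_{i \in I} \hat u_i(b)_+^2\, |\dot y_i|^2 \Big)^{1/2},
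\end{equation}
where $a_+ = \max\{a,0\}$. Let $d \in [0,\infty]$ be the infimum of $L$ over curves joining two given points. Note that the coordinate $y_i$ can be changed at no cost wherever $\hat u_i \leq 0$.

\begin{prop}\label{prop:finite}
If $I$ is finite, then $(B \times \mathcal{Y},d)$ is pre-Hadamard.
\end{prop}

\begin{proof}
Write $I = \{1,\dots,n\}$, fix $\epsilon > 0$, and put $f_i = \epsilon + (\hat u_i)_+$. Define $W_0 = B$ and $W_j = W_{j-1} \times_{f_j} Y_j$, where functions on $B$ are pulled back by the $1$-Lipschitz projections to $B$. We claim that $W_j$ is a Hadamard space, and that $\hat u$ is convex on $W_j$ for every convex $1$-Lipschitz function $u$ on $X$.

This is clear for $j=0$. If it holds for $j-1$, then $f_j$ is convex on $W_{j-1}$, so $W_j$ is a Hadamard space by Theorem~\ref{thm:AB}. The squared speed of a curve in $W_j \times \R$ is
\[
 |\dot b|^2 + \dot t^{\,2} + \sum_{i \leq j} f_i(b)^2 |\dot y_i|^2 .
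\]
Apply the projection $B \times \R \to E_u$ to the coordinates $(b,t)$, leaving the $y_i$ unchanged. This does not increase $|\dot b|^2 + \dot t^{\,2}$, and by Lemma~\ref{lem:proj} it does not increase any $f_i$. We get a $1$-Lipschitz retraction of $W_j \times \R$ onto the epigraph of $\hat u : W_j \to \R$. Geodesics in $W_j \times \R$ are unique, so this epigraph is convex. The claim follows.

As $\epsilon$ decreases to $0$, the length in $W_n$ of each curve with Lipschitz coordinates decreases to \eqref{eq:length}. So the metrics of $W_n$ converge pointwise to $d$. Finally, $d$ has approximate midpoints because it is an infimum of lengths.
\end{proof}

When $I$ is infinite we work on subsets where only finitely many coordinates matter.

\begin{lem}\label{lem:subsets}
Let $J \subset I$ be finite. The following subsets of $(B \times \mathcal{Y},d)$ are pre-Hadamard:
\begin{enumerate}
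\item[(i)] the set of points whose coordinates $y_i$, $i \notin J$, have prescribed values;
\item[(ii)] the set $K_w \times \mathcal{Y}$, where $w$ is convex and $1$-Lipschitz and $u_i \leq w$ for all $i \notin J$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $L_J \leq L$ and $d_J \leq d$ by restricting the sum in \eqref{eq:length} to $J$. By Proposition~\ref{prop:finite}, $d_J$ is pre-Hadamard. Take a curve $\gamma$ joining two points of the subset. In case (i), make its coordinates outside $J$ constant. In case (ii), project its $B$-coordinate to $K_w$. In both cases we get a curve $\gamma'$ in the subset with the same endpoints, and $L(\gamma') = L_J(\gamma') \leq L_J(\gamma)$. In case (ii) this uses Lemma~\ref{lem:proj} and the fact that $\hat u_i \leq 0$ on $K_w$ for $i \notin J$. Hence $d = d_J$ on the subset, and approximate midpoints can be found within it.
\end{proof}

\begin{lem}\label{lem:est}
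Let $z = (b,y)$ and $z' = (b',y')$. Then
\begin{equation}\label{eq:upper}
 d(b,b') \leq d(z,z') \leq d(b,b') + \Big( \sum_{i} \hat u_i(b)_+^2\, d(y_i,y_i')^2 \Big)^{1/2}.
\end{equation}
Moreover, for every $i \in I$,
\begin{equation}\label{eq:lower}
 d(y_i,y_i') \geq 1 \quad \Longrightarrow \quad d(z,z') \geq \hat u_i(b)/3 .
\end{equation}
\end{lem}

\begin{proof}
The first inequality is immediate. For the second, move all the $y_i$ along constant speed geodesics with $b$ fixed, and then move $b$. For \eqref{eq:lower}, let $a = \hat u_i(b) > 0$ and suppose that a curve from $z$ to $z'$ has length less than $a/3$. Since $\hat u_i$ is $\sqrt2$-Lipschitz on $B$, it exceeds $a/2$ along this curve. The length is then at least $\frac{a}{2}\, d(y_i,y_i') \geq a/2$, a contradiction.
\end{proof}

\section{Proper actions of extensions}\label{sec:ext}

Let $o$ be a point of a Hadamard space $X$. We call $\Omega \subset X$ \emph{escaping} if for every $R$ there is a convex set, possibly empty, which lies at distance at least $R$ from $o$ and contains all but finitely many points of $\Omega$. This does not depend on $o$, and it implies that $\Omega$ meets every ball in a finite set. We first prove a general statement about escaping orbits, and then construct such orbits in cases (a), (b) and (c).

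\begin{thm}\label{thm:general}
Let $G$ act on a Hadamard space $X$ with an escaping orbit $\Omega = Go$, and let $N$ be the stabilizer of $o$. If $N$ acts properly on a Hadamard space $Y$, then $G$ acts properly on a Hadamard space. If the action on $Y$ has an escaping orbit, then the action of $G$ can be chosen to have one.
\end{thm}

\begin{proof}
We may assume that $N$ is infinite, since otherwise the action on $X$ will do. Let $\mathcal{Y}$ be the set of maps $y : G \to Y$ such that $y(gn) = n^{-1}y(g)$ for $n \in N$, with the action $(gy)(h) = y(g^{-1}h)$. Restricting to the cosets of $N$ identifies $\mathcal{Y}$ with a product $\prod_{p \in \Omega} Y_p$ of copies of $Y$, and $g$ maps $Y_p$ isometrically onto $Y_{gp}$. Evaluation at $e$ identifies $Y_o$ with $Y$ as an $N$-space. Fix any $y \in \mathcal{Y}$.

For $r>0$ let $G_r = \{g : d(o,go) < r\}$. There are only finitely many points $g^{-1}o$ with $g \in G_r$, so $G_r$ is a finite union of cosets $Ng_j$. Since $(ng_jy)_o = n\,(g_jy)_o$, properness of the action on $Y$ gives
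\begin{equation}\label{eq:fibre}
 d(y_o,(gy)_o) \to \infty \quad \text{as } g \to \infty \text{ in } G_r .
\end{equation}
The points $(gy)_o$, $g \in G_r$, lie in finitely many $N$-orbits. Neighborhoods of convex sets are convex, so these points form an escaping set if some $N$-orbit in $Y$ is escaping. If $\Omega$ is finite, then $G = G_r$ for large $r$, and the action on the finite product $\mathcal{Y}$ proves both assertions. From now on $\Omega$ is infinite.

\medskip
\noindent\emph{Step 1.} Given $R>0$ and a finite set $S \subset G$, we construct an action on a Hadamard space $Z$, and a point $z \in Z$, such that
\begin{equation}\label{eq:stage}
 d(z,gz) \leq d(o,go)+1 \ \text{ for } g \in S, \qquad d(z,gz) \geq R/3 \ \text{ for all but finitely many } g .
\end{equation}
For $p \in \Omega$ put
\[
 C_p = \conv\, \{p' \in \Omega : d(p,p') \geq r\}, \qquad u_p = d(\,\cdot\,,C_p).
\]
Since $\Omega$ is escaping, we can choose $r \geq R$ so that $u_o(o) \geq R$. Equip $B \times \mathcal{Y}$ with the distance \eqref{eq:length} defined by the functions $u_p$ and the spaces $\lambda Y_p$, where $\lambda>0$ will be chosen below. As $u_{gp}(gx) = u_p(x)$, the action $g((x,s),y') = ((gx,s),gy')$ preserves this distance.

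For a nonempty finite set $P \subset \Omega$, let $w_P = d(\,\cdot\,,\conv\, P)$. If $d(p,P) \geq r$, then $\conv\, P \subset C_p$ and so $u_p \leq w_P$. This holds for all but finitely many $p$. By Lemma~\ref{lem:subsets}(ii), $K_{w_P} \times \mathcal{Y}$ is pre-Hadamard. These sets increase with $P$ and are permuted by $G$, so their union $Z_0$ is pre-Hadamard and $G$-invariant. Let $Z$ be the completion of its metric quotient, and let $z = ((o,0),y)$.

By \eqref{eq:upper},
\[
 d(z,gz) \leq d(o,go) + \lambda \Big( \sum_{p \in \Omega,\ d(o,p)<r} u_p(o)^2\, d(y_p,(gy)_p)^2 \Big)^{1/2}.
\]
The sum has finitely many terms, so a small enough $\lambda$ gives the first half of \eqref{eq:stage}. If $g \notin G_r$, then $d(z,gz) \geq d(o,go) \geq R$. By \eqref{eq:fibre}, all but finitely many $g \in G_r$ satisfy $\lambda\, d(y_o,(gy)_o) \geq 1$, and for these \eqref{eq:lower} gives $d(z,gz) \geq u_o(o)/3 \geq R/3$.

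\medskip
\noindent\emph{Step 2.} Suppose that $N$ has an escaping orbit in $Y$. We show that all but finitely many of the points $gz$ lie in a convex subset of $Z$ at distance at least $R/3$ from $z$. Choose a nonempty closed convex set $D \subset Y_o$ with $\lambda\, d(y_o,D) \geq 1$ which contains $(gy)_o$ for all but finitely many $g \in G_r$. Projecting the coordinate $Y_o$ to $D$ defines a $1$-Lipschitz idempotent map of $Z_0$, and hence of $Z$. Its image is convex, and by \eqref{eq:lower} it lies at distance at least $R/3$ from $z$. It contains $gz$ for all but finitely many $g \in G_r$. It also contains $gz$ for every $g \notin G_r$, because then $\hat u_o(go,0)=0$ and the coordinate $Y_o$ can be changed at no cost.

\medskip
\noindent\emph{Step 3.} We sum the actions, as in the classical argument of Akemann and Walter \cite{AW}. Let $S_k$ be finite sets increasing to $G$, and let $(Z_k,z_k)$ be given by Step 1 for $S_k$ and $R = 3 \cdot 4^k$. By \eqref{eq:stage}, $\sum_k 4^{-k} d(z_k,gz_k)^2 < \infty$ for every $g$. So $G$ acts on the $\ell_2$-sum of the spaces $(2^{-k}Z_k,z_k)$. For each $k$, all but finitely many elements move the base point by at least $2^k$, so the action is proper. In the situation of Step 2, the preimages of the convex sets found there show that the orbit of the base point is escaping.
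\end{proof}

Orbits of proper actions need not be escaping; consider $\Z$ acting on $\R$. The remedy in this example is to regard $\R$ as a horocycle in the hyperbolic plane. In general, let $X^+$ be $X \times (0,\infty)$ with the length element $(|\dot x|^2+\dot h^2)^{1/2}/h$. This is the warped product $\R \times_{e^{-t}} X$, where $h=e^t$. It is therefore a Hadamard space, and isometries of $X$ extend to it. Call a function $v : X \to [0,\infty)$ \emph{admissible} if
\begin{itemize}
\item $v(\gamma(t)) - t^2$ is concave for every unit speed geodesic $\gamma$, and
\item $v(x) \leq 1 + d(o,x)^2$ for all $x$.
\end{itemize}

\begin{lem}\label{lem:cusp}
If $v$ is admissible, then the sets $C^L = \{(x,h) \in X^+ : v(x)+h^2 \geq L\}$ are convex, and their distance from $(o,1)$ tends to infinity with $L$.
\end{lem}

\begin{proof}
Let $\gamma$ be a unit speed geodesic segment in $X$. The strip $\gamma \times (0,\infty)$ is a $1$-Lipschitz retract of $X^+$, by nearest point projection in the first coordinate. So it is an isometrically embedded vertical strip of the hyperbolic upper half-plane. Every geodesic of $X^+$ is therefore vertical or has the form $(\gamma(t),h(t))$ with $(t-t_0)^2 + h(t)^2$ constant. Along it, $v+h^2$ is monotone in the first case and concave in $t$ in the second. In both cases the minimum is attained at an endpoint, so $C^L$ is convex.

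On the ball of radius $R$ about $(o,1)$ we have $h \leq e^R$ and $d(o,x) \leq Re^R$. Thus $v+h^2$ is bounded on this ball, which proves the second assertion.
\end{proof}

\begin{lem}\label{lem:examples}
Let $X$ be a Hilbert space, a Hadamard manifold with sectional curvature bounded below, or a CAT(0) piecewise Euclidean complex with finitely many shapes. Then $X$ has an admissible function whose sublevel sets are bounded.
\end{lem}

\begin{proof}
In a Hilbert space take $\|x-o\|^2$. If $X$ is a manifold of curvature at least $-\kappa^2$, the Hessian comparison theorem bounds the Hessian of $(1+d(o,x)^2)^{1/2}$ above by $1+\kappa$, and a small multiple of this function will do.

Let $X$ be a complex, which we may assume to be simplicial after subdividing. The \emph{type} of a point $p$ is the isometry type of the pair consisting of $p$ and the smallest simplex containing it. As there are finitely many shapes, there is a number $\eta(p) \in (0,1]$, depending only on the type, with the following properties \cite[I.7.9 and I.7.39]{BH}. Every simplex meeting the open ball $B(p,\eta(p))$ contains $p$, and $B(p,\eta(p)/2)$ is isometric to a ball about the apex of a Euclidean cone.

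Cover each of the finitely many model simplices by finitely many balls $B(p,\eta(p)/8)$. Let $\Lambda \subset X$ be the set of all points having the same type as one of their centers. The balls $B(p,\eta(p)/8)$, $p \in \Lambda$, cover $X$, and $\eta$ takes finitely many values on $\Lambda$. There is a bound $M$ on the number of points of $\Lambda$ in a simplex, so each point of $X$ lies in at most $M$ of the balls $B(p,\eta(p))$.

Choose a smooth function $\chi : \R \to [0,1]$ equal to $1$ on $[0,1/64]$ and to $0$ on $[1/16,\infty)$. For $p \in \Lambda$ put
\[
 \beta_p(x) = \chi\big( d(x,p)^2/\eta(p)^2 \big), \qquad \theta_p = \beta_p \Big/ \sum_{p' \in \Lambda} \beta_{p'} .
\]
Along a unit speed geodesic in a Euclidean cone, the squared distance to the apex has the form $(t-t_0)^2+c$. Hence, along unit speed geodesics of $X$, the $\beta_p$ are smooth and their first two derivatives are uniformly bounded. The same holds for the $\theta_p$, because the denominator is at least $1$ and has at most $M$ nonzero terms near each point.

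Let $\rho = \sum_p d(o,p)\,\theta_p$. Then $|\rho - d(o,\cdot)| \leq 1$. Since $\sum_p \theta_p = 1$, for a unit speed geodesic $\gamma$ we have
\[
 (\rho \circ \gamma)''(t) = \sum_p \big( d(o,p) - d(o,\gamma(t)) \big)\, (\theta_p \circ \gamma)''(t),
\]
which is uniformly bounded. A small multiple of $\rho$ has the required properties.
\end{proof}

\begin{prop}\label{prop:escape}
If $Q$ satisfies (a), (b) or (c), then it has a proper action on a Hadamard space with an escaping orbit.
\end{prop}

\begin{proof}
We first note that $Q$ acts on countably many spaces $(X_j,o_j)$ as in Lemma~\ref{lem:examples}, in such a way that every infinite subset of $Q$ moves some $o_j$ by unbounded amounts. In cases (a) and (c) one space suffices.

In case (b), embed $Q$ in $\mathrm{SL}_n(\mathcal{O})$ for a finitely generated domain $\mathcal{O}$. By \cite[Theorem 2.2]{GHW}, its field of fractions has a sequence of absolute values $|\cdot|_j$, each discrete or induced by an embedding in $\C$, such that any subset of $\mathcal{O}$ which is bounded for every $|\cdot|_j$ is finite. Let $X_j$ be the Bruhat--Tits building of $\mathrm{SL}_n$ when $|\cdot|_j$ is discrete, and $\mathrm{SL}_n(\C)/\mathrm{SU}(n)$ otherwise. A set of matrices which moves $o_j$ a bounded amount has $|\cdot|_j$-bounded entries, so these spaces are as required.

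Let $v_j$ be the function on $X_j$ given by Lemma~\ref{lem:examples}, and enumerate $Q$ as $q_1,q_2,\dots$. Choose $0<\lambda_j \leq 2^{-j}$ with $\lambda_j\, d(o_j,q_io_j) \leq 2^{-j}$ for $i \leq j$. Then $Q$ acts on the $\ell_2$-sum $(X,o)$ of the spaces $(\lambda_jX_j,o_j)$. Put $v = \sum_j \lambda_j^2 v_j$, so that $v \leq 1 + d(o,\cdot)^2$. A unit speed geodesic $(\gamma_j)$ of $X$ has speed $a_j$ in $\lambda_jX_j$, where $\sum a_j^2=1$, and each function $\lambda_j^2 v_j(\gamma_j(t)) - a_j^2t^2$ is concave. Summing shows that $v$ is admissible.

If $v(qo)$ is bounded on a subset of $Q$, then so is every $v_j(qo_j)$, and the subset is finite. So for each $L$ we have $(qo,1) \in C^L$ for all but finitely many $q$. By Lemma~\ref{lem:cusp}, the action on $X^+$ is proper and the orbit of $(o,1)$ is escaping.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By Proposition~\ref{prop:escape}, $Q$ acts properly on a Hadamard space $X$ with an escaping orbit $Qo$. The orbit of $(o,\delta_e)$ in $X \times \ell_2(Q)$ is then escaping and free. If $G$ acts through $Q$, the stabilizer of this point is $N$, and Theorem~\ref{thm:general} applies.
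\end{proof}

The same argument, with the last assertion of Theorem~\ref{thm:general}, shows that the groups having a proper action with an escaping orbit form a class closed under extensions.

\section{Wreath products}

An element of a wreath product changes only finitely many lamps. The warping functions can therefore be allowed to grow with distance, and we do not need an escaping orbit.

\begin{proof}[Proof of Theorem~\ref{thm:wr}]
Let $H$ act properly on $(X,o)$ and $A$ on $(Y,y_0)$. After replacing $Y$ by $Y \times \ell_2(A)$ we may assume that $d(y_0,ay_0) \geq 1$ for $a \neq e$. Use the distance \eqref{eq:length} with index set $H$, functions $u_q = d(\,\cdot\,,qo)$ and spaces $Y_q = Y$. Let $Z_0$ be the set of points having $y_q = y_0$ for all but finitely many $q$. It is pre-Hadamard by Lemma~\ref{lem:subsets}(i), and $A \wr H$ acts on it isometrically by
\[
 (f,h) \cdot \big( (x,s),(y_q)_q \big) = \big( (hx,s),(f(q)\,y_{h^{-1}q})_q \big).
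\]
The same formula for the coordinates $y_q$ defines an action on the $\ell_2$-sum of copies of $(Y,y_0)$ indexed by $H$. Take the product of the two actions and complete. As base point, use $(o,0) \in B$ with all remaining coordinates equal to $y_0$. If $(f,h)$ moves the base point by $D$, then Lemma~\ref{lem:est} and the second factor give
\begin{equation}\label{eq:wreath}
 d(o,ho) \leq D, \qquad d(o,qo) \leq 3D \ \text{ for } q \in \supp f, \qquad \sum_q d(y_0,f(q)y_0)^2 \leq D^2 .
\end{equation}
A bound on $D$ thus leaves finitely many choices for $h$, for the support of $f$, and for its values. So the action is proper.

For the compression bound, we may assume that both exponents are positive. Suppose that $d(y_0,ay_0) \gtrsim |a|^\alpha$ and $d(o,ho) \gtrsim |h|^\beta$, where $0<\alpha \leq 1/2$ and $\beta > 0$. For $(f,h) \neq e$ we have $D \gtrsim 1$. By \eqref{eq:wreath}, $|\supp f| \leq D^2$, and every element of $\supp f \cup \{h\}$ has length $\lesssim D^{1/\beta}$. Also $\sum_q |f(q)| \leq (\sum_q |f(q)|^{2\alpha})^{1/(2\alpha)} \lesssim D^{1/\alpha}$. Visiting the lamps one at a time gives
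\[
 |(f,h)| \leq |h| + \sum_{q \in \supp f} \big( 2|q| + |f(q)| \big) \lesssim D^{2+1/\beta} + D^{1/\alpha}.
\]
Hence $\alpha^\#(A \wr H) \geq \min\{\alpha,\beta/(1+2\beta)\}$. The restriction $\alpha \leq 1/2$ loses nothing, since $\beta/(1+2\beta) < 1/2$.

Finally, let $I = \{i_1,i_2,\dots\}$ be a countable $H$-set. The group $A^{(I)}$ acts properly on the $\ell_2$-sum of the spaces $(kY,y_0)$, with the coordinate $i_k$ acting on $kY$. The last assertion now follows from Theorem~\ref{thm:ext}.
\end{proof}

\section{Coarse embeddability}

We repeat Step 1 of the proof of Theorem~\ref{thm:general}, checking that its estimates are uniform when there is no action.

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
Let $\iota : N \to Y$ and $\psi : Q \to \mathcal{H}$ be coarse embeddings into a Hadamard space and a Hilbert space. Write $\bar g$ for the image of $g$ in $Q$. Let $X = \mathcal{H}^+$ and $o_q = (\psi(q),1)$. For $s \in G$, the number $\rho(s) = \sup_q d(o_q,o_{q\bar s})$ is finite.

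Fix $R>0$ and a finite set $S \subset G$. Put
\[
 C_q = \{ (x,h) \in X : \|x-\psi(q)\|^2 + h^2 \geq L \}, \qquad u_q = d(\,\cdot\,,C_q).
\]
By Lemma~\ref{lem:cusp} and translation invariance, the sets $C_q$ are convex and we can choose $L>1$ so that $u_q(o_q) \geq R$ for all $q$. Moving vertically shows that $u_q(o_{q'}) \leq \frac12 \log L$ for all $q,q'$. Since $\psi$ is a coarse embedding, there is a finite set $F \subset Q$ such that $o_{q'} \in C_q$ whenever $q^{-1}q' \notin F$.

Use the distance \eqref{eq:length} with the functions $u_q$ and the spaces $Y_q = \lambda Y$. For a nonempty finite set $P \subset Q$, let $w_P$ be the distance to $\conv\,\{o_q : q \in P\}$. Then $u_q \leq w_P$ for $q \notin PF^{-1}$. By Lemma~\ref{lem:subsets}(ii), the union of the sets $K_{w_P} \times \mathcal{Y}$ is pre-Hadamard. Let $Z$ be the resulting Hadamard space.

Choose a set-theoretic section $\sigma : Q \to G$ with $\sigma(e)=e$, and define
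\[
 n_q(g) = \sigma(q)^{-1}\, g\, \sigma(q^{-1}\bar g)^{-1} \in N, \qquad
 \Phi(g) = \big( (o_{\bar g},0), (\iota(n_q(g)))_{q \in Q} \big) \in Z .
\]
Writing $p = q^{-1}\bar g$, we have
\begin{equation}\label{eq:cocycle}
 n_q(g)^{-1} n_q(gs) = \sigma(p)\, s\, \sigma(p\bar s)^{-1}.
\end{equation}
When \eqref{eq:upper} is applied to $\Phi(g)$ and $\Phi(gs)$, only the indices with $p \in F$ contribute. For these and for fixed $s$, the right side of \eqref{eq:cocycle} takes finitely many values. Therefore
\[
 \sup_g d(\Phi(g),\Phi(gs)) \leq \rho(s) + \lambda M(s),
\]
where $M(s)$ is finite and independent of $\lambda$. Choose $\lambda$ so that $\lambda M(s) \leq 1$ for $s \in S$.

For the lower bound take $q = \bar g$. If $\bar s \notin F$, then $o_{\bar g \bar s} \in C_q$ and $d(\Phi(g),\Phi(gs)) \geq R$. If $\bar s \in F$, the right side of \eqref{eq:cocycle} is $s\sigma(\bar s)^{-1}$, which tends to infinity in $N$ as $s \to \infty$. So for all but finitely many such $s$, and for all $g$, the coordinates of $\Phi(g)$ and $\Phi(gs)$ in $Y_q$ are at distance at least $1$. By \eqref{eq:lower},
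\[
 \inf_g d(\Phi(g),\Phi(gs)) \geq R/3 \quad \text{for all but finitely many } s \in G .
\]

Let $\Phi_k : G \to Z_k$ be the map obtained for $R = 3 \cdot 4^k$ and for finite sets $S_k$ increasing to $G$. The upper bounds show that $g \mapsto (\Phi_k(g))_k$ takes values in the $\ell_2$-sum of the spaces $(2^{-k}Z_k,\Phi_k(e))$, and that for each $s$ the distance between the images of $g$ and $gs$ is bounded independently of $g$. The lower bounds show that for each $k$ this distance is at least $2^k$, for all $g$ and all but finitely many $s$. Hence the map is a coarse embedding.
\end{proof}

\end{document}
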